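\documentclass[10pt,conference]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}
\usepackage{hyperref}

\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cl}{\overline}
\newcommand\Define[1]{\textbf{#1}}
\newcommand{\bigovee}{\mathop{\vcenter{\hbox{\Large$\ovee$}}}}

\newcounter{counter}
\theoremstyle{definition}
\newtheorem{theorem}[counter]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[counter]{Proposition}
\newtheorem{lemma}[counter]{Lemma}
\newtheorem{definition}[counter]{Definition}
\newtheorem{corollary}[counter]{Corollary}
\newtheorem{example}[counter]{Example}
\newtheorem{remark}[counter]{Remark}

\begin{document}
\title{A classification of abstract probabilities,\\ with and without limits}
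\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Effect monoids axiomatise the sum, complement and product of probabilities.
Westerbaan, Westerbaan and van de Wetering proved that an $\omega$-complete
effect monoid embeds into the direct sum of a Boolean algebra and the unit
interval of some $C(X)$. They asked what survives without completeness, and
whether the $\omega$-complete effect monoids admit a duality.
We answer both questions.

We show that \emph{every} effect monoid is the unit interval of a partially
ordered ring, and obtain an equivalence of categories. An effect monoid embeds
into a directed-complete one exactly when it satisfies a strong Archimedean
condition; the absence of infinitesimals is not enough. The $\omega$-complete
effect monoids are, up to isomorphism, exactly the algebras of continuous
functions $X\to[0,1]$ that are $\{0,1\}$-valued on $Y$, where $X$ is a basically
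disconnected compact Hausdorff space and $Y$ is a closed P-set.
The last two results need only three axioms for the product: $a\cdot 1=a$,
$a\cdot b\leq b$, and additivity in $b$. Associativity, commutativity and the
other distributive law are consequences.
\end{abstract}

\section{Introduction}

A theory that makes probabilistic predictions must be able to add the
probabilities of exclusive events, to pass to the probability of a negation, and
to multiply the probabilities of successive steps. These operations make sense
without the real numbers. A set with the first two is an \emph{effect
algebra}~\cite{FB}, and a set with all three is an \emph{effect monoid}. The
scalars of any effectus form an effect monoid~\cite{CJWW,Cho}. One would
therefore like to know how far an effect monoid can be from the interval $[0,1]$.

Westerbaan, Westerbaan and van de Wetering~\cite{WWW} studied this question for
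\emph{$\omega$-complete} effect monoids, in which increasing sequences have
suprema. Their main theorem embeds such an effect monoid into
$B\oplus[0,1]_{C(X)}$, with $B$ an $\omega$-complete Boolean algebra and $X$ a
basically disconnected compact Hausdorff space. For directed-complete effect
monoids they obtain an isomorphism, and they show by an example that for
$\omega$-complete ones there need not be such a decomposition. These results have
since been applied to sequential effect algebras~\cite{SEA}, to a reconstruction
of quantum theory~\cite{Recon} and to a categorical construction of
$[0,1]$~\cite{Wet}. To our knowledge they have not been strengthened.

Two problems are left open in~\cite{WWW}. The first is whether completeness can
be dropped: does an effect monoid without infinitesimals embed into a
directed-complete one? The second is to find a duality for $\omega$-complete
effect monoids, which requires knowing them up to isomorphism.

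The obstacle to the first problem is that the sum is only partially defined. An
effect algebra need not lie inside any group, and it need not admit any
real-valued state. In~\cite{WWW} infinite sums are used to construct a scalar
multiplication, and with it a vector space. The other known route is to assume
the Riesz decomposition property, under which effect algebras are intervals in
ordered groups~\cite{Rav} and effect algebras with a product are intervals in
ordered rings~\cite{Dvu}; see~\cite{DD} for the case of MV-algebras.

Our first result is that no hypothesis is needed: every effect monoid is the unit
interval of an ordered ring. The proof is finitary. Given finitely many elements,
we use the binomial theorem to cut $1$ into pieces on which each of these
elements, or else its complement, is very small. On each piece there is enough
room to carry out a group computation inside the effect monoid.

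From this we derive a necessary and sufficient condition for an effect monoid to
embed into a directed-complete one. The condition is strictly stronger than the
absence of infinitesimals, so the first problem as posed has a negative answer,
although for lattices the answer is positive. We then replace the embedding
theorem of~\cite{WWW} by a classification, and this solves the second problem. The
Boolean part of an $\omega$-complete effect monoid is a closed subset of its
spectrum, and it splits off as a direct summand only when this subset is open.

The arguments use little of the product. They only need that each $a$ is the
value at $1$ of an additive map lying below the identity. In operational terms,
each effect can be tested without side effects. In convex theories such a
condition is known to force classicality (cf.~\cite{Bar}); here it does so without
convexity.

Several of our tools are borrowed. The binomial expansion of $1$ and the
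recursion of Lemma~\ref{lem:min} are taken from~\cite{WWW}, and the effect monoid
of maps below the identity is modelled on the side-effect-free maps
of~\cite{CJWW}. That extreme states are multiplicative is the classical argument
behind the representation theory of ordered rings~\cite{Kad,Kri}.
Proposition~\ref{prop:dense} is an instance of Jewett's Stone--Weierstrass
theorem~\cite{Jew}, for which we include a short proof. Finally, functions with
restricted values at some points occur in the structure theory of metrically
complete and $\sigma$-complete lattice-ordered groups~\cite{GH,GHL}, which
Abbadini, Marra and Spada~\cite{AMS} have extended to a duality in the metrically
complete case. Our spaces correspond to their denominators $0$ and $1$. Those
works start from a group with a lattice order, and we have neither at the outset.

\section{Preliminaries}

\begin{definition}
An \Define{effect algebra} is a set $E$ with a commutative and associative
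partial sum $\ovee$, a neutral element $0$ and an element $1$, such that each $a$
has a unique \Define{complement} $a^\perp$ with $a\ovee a^\perp=1$, and such that
$a\ovee1$ is defined only for $a=0$.

We write $a\perp b$ when $a\ovee b$ is defined. When $a\ovee c=b$ we write
$a\leq b$ and $c=b\ominus a$. A map $f$ is \Define{additive} when $a\perp b$
implies $f(a)\perp f(b)$ and $f(a\ovee b)=f(a)\ovee f(b)$. A \Define{morphism} is
an additive map with $f(1)=1$, and an \Define{embedding} is a morphism that
reflects the order.
\end{definition}

We use the following standard facts freely~\cite{FB}. The sum is cancellative,
$\leq$ is a partial order with bounds $0$ and $1$, and $a\perp b$ iff
$a\leq b^\perp$. Finite sums can be reordered and regrouped, and they stay defined
when terms are decreased. Additive maps are monotone. Embeddings reflect
summability, and surjective embeddings are isomorphisms.

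\begin{definition}
An \Define{effect monoid} is an effect algebra with an associative product that
has unit $1$ and is additive in each argument. A \Define{weak effect monoid} is
an effect algebra with a total binary operation satisfying only
\begin{itemize}
\item[] (W1) $a\cdot1=a$;
\item[] (W2) $a\cdot b\leq b$;
\item[] (W3) the map $T_a\colon b\mapsto a\cdot b$ is additive.
\end{itemize}
Morphisms and embeddings of (weak) effect monoids are required to preserve the
product as well.
\end{definition}

An effect monoid is a weak effect monoid, because $a\cdot b\ovee a^\perp\cdot b=b$.
In a weak effect monoid we also have $a\cdot b\leq a\cdot1=a$.

\begin{example}
An \Define{ordered ring} is a unital ring $R$ with a subset $R^+$ that contains
$1$, is closed under sums and products, and satisfies $R^+\cap-R^+=\{0\}$. Its
unit interval $[0,1]_R$ is an effect monoid, where $a\perp b$ iff $a+b\leq1$. We
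call $R$ \Define{interval generated} when $R=R^+-R^+$ and each element of $R^+$ is
a finite sum of elements of $[0,1]_R$.
\end{example}

\begin{definition}
Let $E$ be an effect algebra and $n\geq1$. An element $a$ is \Define{$n$-small}
when the $n$-fold sum $na$ is defined, and \Define{infinitesimal} when it is
$n$-small for all $n$. We write $a\leq_n b$ when there is a $c\leq a,b$ such that
$a\ominus c$ is $n$-small. We call $E$ \Define{strongly Archimedean} when
\[ a\leq_n b\ \text{ for all }n\quad\implies\quad a\leq b. \]
\end{definition}

The case $b=0$ of this implication says that $E$ has no non-zero infinitesimals.

\begin{definition}
An effect algebra is \Define{$\omega$-complete} when its increasing sequences have
suprema, and \Define{directed complete} when its directed subsets do.

A sequence $(a_i)$ is \Define{Cauchy} when for each $n$ we have $a_i\leq_n a_j$
for all large $i,j$. It \Define{converges} to $a$ when for each $n$ we have
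$a_i\leq_n a$ and $a\leq_n a_i$ for all large $i$. An effect algebra is
\Define{uniformly complete} when it is strongly Archimedean and its Cauchy
sequences converge.
\end{definition}

\begin{definition}
A \Define{marked space} $(X,Y)$ is a compact Hausdorff space $X$ with a closed
totally disconnected subspace $Y$; either may be empty. A morphism
$(X',Y')\to(X,Y)$ is a continuous map $X'\to X$ that sends $Y'$ into $Y$. We write
\[ \EE(X,Y)\equiv\{f\in C(X,[0,1])~;~f(Y)\subseteq\{0,1\}\}. \]
This is a commutative effect monoid under the pointwise operations.
\end{definition}

\begin{example}\label{ex:marked}
We have $\EE(X,\emptyset)=[0,1]_{C(X)}$. For a Stone space $X$, the effect monoid
$\EE(X,X)$ is the Boolean algebra of clopens of $X$. When $Y$ is clopen,
$\EE(X,Y)$ is the direct sum (that is, the Cartesian product) of $\EE(Y,Y)$ and
$[0,1]_{C(X\setminus Y)}$.
\end{example}

\begin{definition}
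Let $X$ be a compact Hausdorff space. A \Define{cozero set} is a set $\{h>0\}$
with $h\in C(X,[0,1])$. The space $X$ is \Define{basically disconnected} when the
closure of each cozero set is open. A closed set $Y\subseteq X$ is a
\Define{P-set} when $U\cap Y=\emptyset$ implies $\cl U\cap Y=\emptyset$ for each
cozero set $U$.
\end{definition}

\section{Overview}

We prove three theorems, under increasingly strong hypotheses on the order.

\begin{theorem*}
Every effect monoid is isomorphic to the unit interval of an interval-generated
ordered ring, and this gives an equivalence of categories
(see Theorem~\ref{thm:main-ring}).
\end{theorem*}

\begin{theorem*}
A weak effect monoid embeds into a directed-complete effect monoid iff it is
strongly Archimedean. It is isomorphic to $\EE(X,Y)$ for a marked space $(X,Y)$
iff it is uniformly complete
(see Theorems~\ref{thm:main-embed} and~\ref{thm:main-uniform}).
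\end{theorem*}

\begin{theorem*}
A weak effect monoid is $\omega$-complete iff it is isomorphic to $\EE(X,Y)$ with
$X$ basically disconnected and $Y$ a closed P-set. The pair $(X,Y)$ is unique up
to isomorphism, and this gives a duality of categories
(see Theorem~\ref{thm:main-omega}).
\end{theorem*}

Since $\EE(X,Y)\subseteq[0,1]_{C(X)}$, the third theorem contains the main theorem
of~\cite{WWW}. We also obtain the following for a weak effect monoid $E$.
\begin{itemize}
\item $E$ is the unit interval of an ordered abelian group.
\item If $E\neq\{0\}$, there is a product-preserving morphism $E\to[0,1]$.
\item If $E$ is a lattice without non-zero infinitesimals, it is a commutative
effect monoid and embeds into a power of $[0,1]$.
\item If $E$ is uniformly complete, has no zero divisors and has more than two
elements, then $E\cong[0,1]$.
\end{itemize}

Section~\ref{sec:basic} constructs the partitions of the identity on which the
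rest depends. Section~\ref{sec:groups} uses them to place $E$ inside a group. In
Section~\ref{sec:characters} we map $E$ to an algebra of functions and determine
how much of the order this map remembers. Section~\ref{sec:embedding} shows when
the map is an embedding or an isomorphism, and Section~\ref{sec:marked} treats the
topological side. The results are assembled in Section~\ref{sec:main}.

Throughout, $E$ denotes a weak effect monoid.

\section{Basic results}\label{sec:basic}

We begin with two facts about genuine effect monoids. The first is
from~\cite{WWW}.

\begin{lemma}\label{lem:basic}
Let $M$ be an effect monoid.
\begin{enumerate}
\item For $a\in M$ and $N\in\N$ we have
\[ 1=\bigovee_{i=0}^N\binom Ni\,a^i\cdot(a^\perp)^{N-i}. \]
\item If $u,v\in M$ are $2n$-small, then $u\perp v$ and $u\ovee v$ is $n$-small.
\end{enumerate}
\end{lemma}
\begin{proof}
Both $a\cdot a^\perp$ and $a^\perp\cdot a$ equal $a\ominus a^2$. So $a$ and
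$a^\perp$ commute, and point~1 follows by expanding $(a\ovee a^\perp)^N$.

For point~2, first let $n=1$. Then $u\leq u^\perp$ and $v\leq v^\perp$, so
\[ v=u\cdot v\ovee u^\perp\cdot v\ \leq\ u^\perp\cdot v^\perp\ovee u^\perp\cdot v=u^\perp. \]
For general $n$, apply this to the $2$-small elements $nu$ and $nv$ to see that
$nu\ovee nv=n(u\ovee v)$ is defined.
\end{proof}

To use these facts in a weak effect monoid we pass to operators.

\begin{definition}
An \Define{attenuation} of $E$ is an additive map $T\colon E\to E$ with $Ta\leq a$
for all $a$. We write $A(E)$ for the set of attenuations.
\end{definition}

\begin{lemma}
The set $A(E)$ is an effect monoid under composition. Here $S\perp T$ iff
$Sa\ovee Ta$ is defined and below $a$ for all $a$, sums are pointwise, and
$T^\perp a=a\ominus Ta$.
\end{lemma}
\begin{proof}
Regrouping terms shows that $S\ovee T$ is additive. The map $T^\perp$ is additive
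because
\[ (a\ovee b)\ominus(Ta\ovee Tb)=(a\ominus Ta)\ovee(b\ominus Tb). \]
The effect algebra axioms now hold pointwise, with $\id$ as top element.
Composition is additive in the left factor because sums are pointwise, and in the
right factor because attenuations are additive.
\end{proof}

Axioms (W1)--(W3) say exactly that $T_a\in A(E)$ and $T_a1=a$. It follows that
$T_a^\perp1=a^\perp$.

\begin{definition}
For $k\in\N$, let $I_k$ be the set of those $a\in E$ for which $a\leq U1$ for some
$2^k$-small $U\in A(E)$.
\end{definition}

Each $I_k$ contains $0$ and is closed downwards.

\begin{lemma}\label{lem:room}
A family of at most $2^\ell$ elements of $I_{k+\ell}$ is summable, and its sum
lies in $I_k$.
\end{lemma}
\begin{proof}
Suppose $a\leq U1$ and $b\leq V1$, where $U$ and $V$ are $2^{j+1}$-small. By
Lemma~\ref{lem:basic} in $A(E)$, the sum $U\ovee V$ exists and is $2^j$-small.
Hence $a\ovee b$ exists, is below $(U\ovee V)1$, and so lies in $I_j$. Now pad the
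family with zeros and add its terms in pairs $\ell$ times.
\end{proof}

\begin{lemma}\label{lem:partition}
Let $F\subseteq E$ be finite and $k\in\N$. There are attenuations $P_1,\dots,P_r$
with $\bigovee_iP_i=\id$ such that for all $i$ and all $x\in F$,
\[ P_ix\in I_k\quad\text{or}\quad P_i(x^\perp)\in I_k. \]
If $E$ is an effect monoid, each $P_i$ can be taken of the form $T_e$.
\end{lemma}
\begin{proof}
First let $F=\{x\}$, and put $T=T_x$ and $N=2^k$. By Lemma~\ref{lem:basic}, $\id$
is a sum of attenuations $W=T^i(T^\perp)^{N-i}$, with repetitions. If $i<N$, then
$WT$ occurs $\binom{N+1}{i+1}\geq N$ times in the binomial expansion of degree
$N+1$. So $WT$ is $N$-small, and $Wx=WT1\in I_k$. If $i=N$, then $WT^\perp$ occurs
$N+1$ times in that expansion, and $W(x^\perp)=WT^\perp1\in I_k$.

For $F=\{x_1,\dots,x_m\}$, multiply the $m$ resulting decompositions of $\id$.
This writes $\id$ as a sum of products $P=W_1\cdots W_m$, where $W_j$ is a term of
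the decomposition for $x_j$. In the effect monoid $A(E)$ we have $P\leq W_j$ for
each $j$, so $P$ has the required property.

The last claim holds because $T_x^\perp=T_{x^\perp}$ and $T_xT_y=T_{x\cdot y}$ in
an effect monoid.
\end{proof}

\section{Tests, groups and rings}\label{sec:groups}

In this section we show that a computation with formal sums of elements of $E$
never produces an identity that fails in $E$. All multisets are finite, and $+$
denotes their union with multiplicities added.

\begin{definition}
A \Define{test} is a multiset of elements of $E$ that is summable with sum $1$.
\end{definition}

We will use the following construction twice. Given a multiset $\Theta$ of
elements of $E$, choose $\ell$ such that $\Theta$ has at most $2^\ell$ entries.
Apply Lemma~\ref{lem:partition} to these entries with $k=2\ell$. Fix one of the
resulting attenuations $P$, and put $e=P1$. For an entry $x$ of $\Theta$ define
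\begin{equation}\label{eq:round}
(\chi(x),\alpha(x),\beta(x))\equiv
\begin{cases}
(0,\,Px,\,0)&\text{if }Px\in I_{2\ell},\\
(1,\,0,\,P(x^\perp))&\text{otherwise.}
\end{cases}
\end{equation}
One can think of $\chi$ as rounding $Px$ to $0$ or to $e$, and of $\alpha$ and
$\beta$ as the rounding errors. Both errors lie in $I_{2\ell}$. By
Lemma~\ref{lem:room} we may therefore sum over any submultiset $\mu$ of $\Theta$
to get $\chi(\mu)\in\N$ and $\alpha(\mu),\beta(\mu)\in I_\ell$.

\begin{proposition}\label{prop:cancel}
Let $\gamma$ be a multiset of elements of $E$, and suppose that
\[ \gamma+\lambda_1+\dots+\lambda_s=\rho_0+\rho_1+\dots+\rho_s, \]
where all $\lambda_j$ and $\rho_j$ are tests. Then $\gamma$ is a test.
\end{proposition}
\begin{proof}
Let $\Theta$ be the multiset on either side, and take $\ell$, $P$ and $e$ as
above. It suffices to show that the image multiset $P\gamma$ sums to $e$, for each
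of the choices $P=P_i$. Indeed, the family $(P_ic)_{i,\,c\in\gamma}$ then sums to
$\bigovee_iP_i1=1$, and grouping its terms by $c$ shows that $\gamma$ is a test.
Note that each $P\lambda_j$ and each $P\rho_j$ sums to $e$.

Suppose first that $e\in I_\ell$. All entries of $P\Theta$ are below $e$, so
$P\Theta$ is summable by Lemma~\ref{lem:room}. Computing its sum in two ways gives
$(\bigovee P\gamma)\ovee se=(s+1)e$, and we cancel $se$.

Now suppose that $e\notin I_\ell$. We claim that for each submultiset $\mu$ of
$\Theta$,
\begin{equation}\label{eq:linear}
P\mu\text{ sums to }e\iff\chi(\mu)=1\text{ and }\alpha(\mu)=\beta(\mu).
\end{equation}
Assume that $P\mu$ sums to $e$. If $\chi(\mu)=0$, then $e=\alpha(\mu)\in I_\ell$,
which is excluded. If $\mu$ has two entries $x,y$ with $\chi(x)=\chi(y)=1$, then
$Px\ovee Py\leq e=Px\ovee P(x^\perp)$. This gives $Py\leq P(x^\perp)\in I_{2\ell}$,
contrary to $\chi(y)=1$. So both sides of~\eqref{eq:linear} imply $\chi(\mu)=1$,
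and we may assume this. Let $z$ be the entry with $\chi(z)=1$. Then $\alpha(\mu)$
is the sum of $Px$ over the other entries $x$, while
$\beta(\mu)=P(z^\perp)=e\ominus Pz$. This proves~\eqref{eq:linear}.

Applying~\eqref{eq:linear} to the $\lambda_j$ and $\rho_j$, we find
$\chi(\gamma)+s=s+1$ and
\begin{align*}
\alpha(\gamma)\ovee\bigovee_j\alpha(\lambda_j)
&=\bigovee_j\alpha(\rho_j)=\bigovee_j\beta(\rho_j)\\
&=\beta(\gamma)\ovee\bigovee_j\beta(\lambda_j).
\end{align*}
Since $\alpha(\lambda_j)=\beta(\lambda_j)$, cancellation gives
$\alpha(\gamma)=\beta(\gamma)$. By~\eqref{eq:linear}, $P\gamma$ sums to $e$.
\end{proof}

\begin{definition}
The \Define{universal group}~\cite{FB} $G(E)$ is the abelian group with generators
$[a]$ for $a\in E$ and relations $[a\ovee b]=[a]+[b]$ for $a\perp b$. We write
$G(E)^+$ for the set of finite sums of generators.
\end{definition}

\begin{theorem}\label{thm:group}
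The set $G(E)^+$ is the positive cone of a partial order on $G(E)$ with order unit
$[1]$. The map $a\mapsto[a]$ is an isomorphism of effect algebras from $E$ onto
the interval between $0$ and $[1]$.
\end{theorem}
\begin{proof}
View multisets as elements of the free abelian group on $E$. The defining relation
for $a\perp b$ is the difference of the tests $(a,b,(a\ovee b)^\perp)$ and
$(a\ovee b,(a\ovee b)^\perp)$. So if $\sum_{c\in\gamma}[c]=[1]$, then
$\gamma-\rho_0=\sum_{j=1}^s(\rho_j-\lambda_j)$, where $\rho_0=(1)$ and all
$\rho_j,\lambda_j$ are tests. By Proposition~\ref{prop:cancel}, $\gamma$ is a test.
Applying this to $\gamma+(b^\perp)$ gives
\begin{equation}\label{eq:reflect}
\textstyle\sum_{c\in\gamma}[c]=[b]\quad\implies\quad\gamma\text{ sums to }b\text{ in }E.
\end{equation}

Taking $b=0$ shows that $G(E)^+\cap-G(E)^+=\{0\}$, so we have a partial order. As
$0\leq[a]\leq[1]$ for each generator, $[1]$ is an order unit. If $[a]\leq[b]$, then
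$[b]$ is a sum of generators one of which is $[a]$, and so $a\leq b$
by~\eqref{eq:reflect}. Finally, let $0\leq g\leq[1]$, and write $g$ and $[1]-g$ as
sums over multisets $\gamma$ and $\delta$. Then $\gamma+\delta$ is a test, so
$\gamma$ is summable and $g=[\bigovee\gamma]$.
\end{proof}

If $M$ is an effect monoid, its product is additive in each argument, so
$[a][b]\equiv[a\cdot b]$ extends to a biadditive product on $G(M)$. Checking on
generators, we see that this product is associative, has unit $[1]$ and preserves
$G(M)^+$. Hence $G(M)$ is an interval-generated ordered ring with unit interval
$M$. It is the only one:

\begin{proposition}\label{prop:ringunique}
Let $R$ be an interval-generated ordered ring and $M=[0,1]_R$. The map
$\pi\colon G(M)\to R$ given by $\pi[a]=a$ is an isomorphism of ordered rings.
\end{proposition}
\begin{proof}
The map $\pi$ is a unital ring homomorphism that takes $G(M)^+$ onto $R^+$. So it
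is surjective, and only injectivity needs proof.

Let $\mu$ and $\nu$ be multisets in $M$ with the same sum in $R$. Apply the
construction~\eqref{eq:round} to $\Theta=\mu+\nu$, with $P=T_e$. It suffices to
show that
\[ \textstyle D\equiv\sum_{x\in\mu}[e\cdot x]-\sum_{x\in\nu}[e\cdot x] \]
is zero, because summing over the $P_i$ then gives $\sum_\mu[x]=\sum_\nu[x]$. We
know that $\pi(D)=0$.

If $e\in I_\ell$, then $P\mu$ and $P\nu$ are summable in $M$. Their sums agree
since $\pi(D)=0$, and hence $D=0$.

Suppose $e\notin I_\ell$. From $[e\cdot x]=\chi(x)[e]+[\alpha(x)]-[\beta(x)]$ we get
$D=m[e]+[u]-[v]$, where $m=\chi(\mu)-\chi(\nu)$ and
\[ u=\alpha(\mu)\ovee\beta(\nu),\qquad v=\beta(\mu)\ovee\alpha(\nu). \]
By Lemma~\ref{lem:room}, $u$ and $v$ exist and lie in $I_\ell$. By symmetry we may
assume $m\geq0$. In $R$ we have $me+u=v$. If $m>0$, then $e\leq v$ and so
$e\in I_\ell$, a contradiction. Thus $m=0$ and $u=v$, which gives $D=0$.
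\end{proof}

From now on we regard $E$ as a subset of $G(E)$, and write $+$ and $-$ for $\ovee$
and $\ominus$. In particular, $a$ is $n$-small iff $na\leq1$ in $G(E)$.

\section{Characters and approximation}\label{sec:characters}

\begin{definition}
A \Define{state} of $E$ is a morphism of effect algebras $E\to[0,1]$. A
\Define{character} is a state that preserves the product. We write
$X_E\subseteq[0,1]^E$ for the space of characters, and put
$Y_E\equiv X_E\cap\{0,1\}^E$.
\end{definition}

Both sets are closed in the product topology, and $\{0,1\}^E$ is totally
disconnected. So $(X_E,Y_E)$ is a marked space. The \Define{Gelfand map}
\[ E\to\EE(X_E,Y_E),\qquad a\mapsto\hat a,\qquad\hat a(\varphi)\equiv\varphi(a), \]
is a morphism of weak effect monoids.

States of $E$ extend uniquely to positive homomorphisms $G(E)\to\R$ that preserve
$1$, and all such homomorphisms arise in this way. We need the following form of
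the Hahn--Banach theorem.

\begin{theorem}[{Goodearl--Handelman, see~\cite[Ch.~4]{Goo}}]\label{thm:GH}
Let $G$ be a non-zero partially ordered abelian group with order unit $u$. The set
$S$ of positive homomorphisms $s\colon G\to\R$ with $s(u)=1$ is non-empty. If
$g\in G$ satisfies $s(g)>0$ for all $s\in S$, then $kg\geq u$ for some integer
$k\geq1$.
\end{theorem}

\begin{corollary}\label{cor:characters}
If $E\neq\{0\}$, then $E$ has a character. If $g\in G(E)$ satisfies $\varphi(g)>0$
for all characters $\varphi$, then $kg\geq1$ for some $k\geq1$.
\end{corollary}
\begin{proof}
We may assume $E\neq\{0\}$. The states form a non-empty compact convex subset of
$[0,1]^E$, on which the continuous affine function $s\mapsto s(g)$ attains its
minimum at an extreme point. So it suffices to show that an extreme state
$\varphi$ is a character.

Given $a\in E$, write $\varphi=\varphi\circ T_a+\varphi\circ T_a^\perp$. The two
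summands are additive and non-negative, and their values at $1$ are $\varphi(a)$
and $1-\varphi(a)$. If $0<\varphi(a)<1$, extremality gives
$\varphi\circ T_a=\varphi(a)\varphi$. Otherwise one of the summands vanishes, and
the same equation holds.
\end{proof}

In $G(E)$ one cannot in general conclude $g\geq0$ from $kg\geq0$. To remove the
factor $k$ we approximate division by $k$ with an integer polynomial. Let
$\PP\subseteq\Z[t]$ be the set of finite sums of polynomials $t^i(1-t)^j$ with
$i,j\geq0$. The two parts of the next lemma are classical and go back to
Kantorovich and to Bernstein, respectively; see~\cite{Fer,PR}.

\begin{lemma}\label{lem:poly}\leavevmode
\begin{enumerate}
\item Each continuous $f\colon[0,1]\to[0,1]$ with $f(0),f(1)\in\{0,1\}$ is a
uniform limit of polynomials $p$ with $p\in\PP$ and $1-p\in\PP$.
\item Each $p\in\Z[t]$ that is strictly positive on $[0,1]$ lies in $\PP$.
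\end{enumerate}
\end{lemma}
\begin{proof}
For point~1, take
\[ p=\sum_{i=0}^N\Bigl\lfloor\tbinom Ni f(\tfrac iN)\Bigr\rfloor\,t^i(1-t)^{N-i}. \]
The coefficients lie between $0$ and $\binom Ni$, so $p,1-p\in\PP$. No rounding
occurs for $i=0$ or $i=N$. Hence on $[0,1]$, $p$ differs from the $N$th Bernstein
polynomial of $f$ by at most $\sum_{0<i<N}t^i(1-t)^{N-i}\leq\frac1N$. The Bernstein
polynomials converge uniformly to $f$.

For point~2, let $p=\sum_jm_jt^j$ and $N\geq\deg p$. Multiplying $t^j$ by
$(t+(1-t))^{N-j}$ gives $p=\sum_ic_it^i(1-t)^{N-i}$, with integers $c_i$ satisfying
\[ \frac{c_i}{\binom Ni}=\sum_jm_j\,\frac{i(i-1)\cdots(i-j+1)}{N(N-1)\cdots(N-j+1)}. \]
The right-hand side is $p(i/N)+O(1/N)$, uniformly in $i$. So all $c_i$ are positive
when $N$ is large.
\end{proof}

For $a\in E$, the attenuation $T_a$ extends to an endomorphism of $G(E)$, and both
$T_a$ and $\id-T_a$ preserve $G(E)^+$. Hence $p(T_a)$ preserves $G(E)^+$ for every
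$p\in\PP$. A character $\varphi$ satisfies $\varphi\circ T_a=\varphi(a)\varphi$ on
$G(E)$, and therefore
\begin{equation}\label{eq:calculus}
\varphi(p(T_a)1)=p(\varphi(a))\qquad\text{for all }p\in\Z[t].
\end{equation}

\begin{proposition}\label{prop:small}
If $\hat a<\frac1n$ at every point of $X_E$, then $a$ is $n$-small.
\end{proposition}
\begin{proof}
We may assume $n\geq2$. Put $q(t)=1-nt$ and $g=q(T_a)1=1-na$; we must show that
$g\geq0$. By Corollary~\ref{cor:characters} we have $kg\geq1$ for some $k$, and by
doubling $k$ we may assume $k\geq2$.

Let $f$ be an increasing homeomorphism of $[0,1]$ with $f(\frac1n)=\frac1k$. The
product $q\,(1-kf)$ is strictly positive except at $t=\frac1n$, where it is zero.
So $q\,(1-kf)+f$ is strictly positive on $[0,1]$. By point~1 of
Lemma~\ref{lem:poly} there is a $p\in\PP$ so close to $f$ that
\[ r\equiv q\,(1-kp)+p \]
is still strictly positive on $[0,1]$. By point~2, $r\in\PP$. Since
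$q=r+p\,(kq-1)$, we conclude that
\[ g=r(T_a)1+p(T_a)(kg-1)\geq0.\qedhere \]
\end{proof}

The next recursion is used in~\cite{WWW} to construct infima from infinite sums.
Without completeness it still gives approximate infima.

\begin{lemma}\label{lem:min}
For $a,b\in E$ there is an increasing sequence $(c_j)$ of common lower bounds of
$a$ and $b$ in $E$ such that $\hat c_j\to\min(\hat a,\hat b)$ uniformly.
\end{lemma}
\begin{proof}
Put $c_0=0$ and $c_{j+1}=c_j+(a-c_j)\cdot(b-c_j)$. A product lies below both of its
factors, so $c_j\leq c_{j+1}\leq a,b$ by induction. For a character $\varphi$, the
numbers $\varphi(c_j)$ increase to some $\lambda\leq\varphi(a),\varphi(b)$ with
$(\varphi(a)-\lambda)(\varphi(b)-\lambda)=0$. So
$\lambda=\min(\varphi(a),\varphi(b))$. By Dini's theorem the convergence is uniform.
\end{proof}

\begin{theorem}\label{thm:compare}
Let $a,b\in E$ and $n\geq1$.
\begin{enumerate}
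\item If $a\leq_nb$, then $\hat a\leq\hat b+\frac1n$.
\item If $\hat a<\hat b+\frac1n$ at every point of $X_E$, then $a\leq_nb$.
\end{enumerate}
Consequently, $\hat a\leq\hat b$ iff $a\leq_nb$ for all $n$.
\end{theorem}
\begin{proof}
Point~1 holds because a state is at most $\frac1n$ on $n$-small elements. For
point~2, take $c_j$ as in Lemma~\ref{lem:min}. The functions $\hat a-\hat c_j$
converge uniformly to $\max(\hat a-\hat b,0)$. By compactness,
$\hat a-\hat c_j<\frac1n$ everywhere for some $j$. Then $a-c_j$ is $n$-small by
Proposition~\ref{prop:small}.
\end{proof}

\begin{proposition}[{cf.~\cite{Jew}}]\label{prop:dense}
The image of the Gelfand map is uniformly dense in $\EE(X_E,Y_E)$.
\end{proposition}
\begin{proof}
Let $V$ be the closure of the image. It is closed under $v\mapsto1-v$, under minima
by Lemma~\ref{lem:min}, and hence under maxima. If $p,1-p\in\PP$ and $a\in E$, then
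$p(T_a)1$ lies between $0$ and $1$, and so belongs to $E$. By~\eqref{eq:calculus},
$V$ therefore contains $f\circ\hat a$ for each $f$ as in point~1 of
Lemma~\ref{lem:poly}.

Let $h\in\EE(X_E,Y_E)$. By the lattice version of the Stone--Weierstrass theorem,
$h\in V$ provided that for all $\varphi,\psi\in X_E$ some member of $V$ agrees with
$h$ at $\varphi$ and $\psi$.

There is a $u\in V$ with $u(\varphi)=h(\varphi)$. Indeed, if $\varphi\in Y_E$ we can
take $u=0$ or $u=1$. Otherwise we pick $a$ with $0<\varphi(a)<1$ and take
$u=f\circ\hat a$, where $f(\varphi(a))=h(\varphi)$. Likewise there is a $v\in V$ with
$v(\psi)=h(\psi)$. If $\varphi=\psi$ we are done. If not, there is an $a$ with
$\psi(a)<\varphi(a)$, after passing to a complement if necessary. Choose $f$ equal
to $0$ on $[0,\psi(a)]$ and to $1$ on $[\varphi(a),1]$, and put $w=f\circ\hat a$.
Then $\max(\min(u,w),\min(v,1-w))$ agrees with $h$ at both points.
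\end{proof}

\section{Embedding theorems}\label{sec:embedding}

\begin{theorem}\label{thm:gelfand}
The Gelfand map is an embedding iff $E$ is strongly Archimedean. It is an
isomorphism iff $E$ is uniformly complete.
\end{theorem}
\begin{proof}
The first claim is the last sentence of Theorem~\ref{thm:compare}. Suppose that the
map is an embedding. By the same theorem, a sequence $(a_i)$ is Cauchy, or
converges to $a$, exactly when $(\hat a_i)$ is Cauchy, or converges to $\hat a$, in
the supremum norm. As the image is dense in the complete metric space
$\EE(X_E,Y_E)$, it is complete iff it is the whole space.
\end{proof}

The absence of infinitesimals cannot replace the strong Archimedean condition.

\begin{example}\label{ex:counter}
Let $A$ be the ring of real $2\times2$ matrices. Order the product ring $\R\times A$
by the cone consisting of $(0,0)$ and all $(\lambda,x)$ with $\lambda>0$. Its unit
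interval is the effect monoid
\[ M=\{(0,0),(1,1)\}\cup\{(\lambda,x)~;~0<\lambda<1,\ x\in A\}. \]
Every non-zero element of $M$ has a strictly positive first coordinate. So $M$ has
no non-zero infinitesimals, and no zero divisors. But $(\frac12,x)$ and
$(\frac12,y)$ commute only when $x$ and $y$ do. Since $\omega$-complete effect
monoids are commutative~\cite{WWW}, there is no injective morphism from $M$ to any
of them.

If $A$ is replaced by a unital non-associative ring, the same construction gives a
weak effect monoid that is not an effect monoid.
\end{example}

With a little more order structure this behaviour disappears.

\begin{proposition}\label{prop:archimedean}
Suppose that either
\begin{enumerate}
\item $E$ has no non-zero infinitesimals, and any two elements have a maximal
common lower bound; or
\item $E$ is $\omega$-complete.
\end{enumerate}
Then $E$ is strongly Archimedean, and the image of the Gelfand map is closed under
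pointwise minima.
\end{proposition}
\begin{proof}
In case~2 there are no non-zero infinitesimals either: if $x$ is infinitesimal and
$s=\bigvee_nnx$, then $s-x$ is an upper bound of all $nx$, so $x=0$.

Given $a,b\in E$, we find $c\leq a,b$ in $E$ with $\hat c=\min(\hat a,\hat b)$. In
case~1, let $c$ be a maximal common lower bound. Since $c+(a-c)\cdot(b-c)$ is also a
common lower bound, $(a-c)\cdot(b-c)=0$. So $(\hat a-\hat c)(\hat b-\hat c)=0$, as
required. In case~2, let $c$ be the supremum of the sequence of
Lemma~\ref{lem:min}, and note that $\hat c_j\leq\hat c\leq\min(\hat a,\hat b)$ for
all $j$.

Now suppose that $a\leq_nb$ for all $n$. Then $\hat a\leq\hat b$, so
$\hat a-\hat c=0$. By Proposition~\ref{prop:small}, $a-c$ is infinitesimal. Hence
$a=c\leq b$.
\end{proof}

\begin{lemma}\label{lem:supsmall}
If an increasing sequence $(t_j)$ of $n$-small elements has a supremum $t$ in $E$,
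then $t$ is $n$-small.
\end{lemma}
\begin{proof}
We show by induction on $i\leq n$ that $it+(n-i)t_j\leq1$ for all $j$. This is given
for $i=0$. Assume it for some $i<n$, and fix $j$. For all $j'\geq j$ we have
\[ t_{j'}\leq1-it-(n-i-1)t_j. \]
The right-hand side lies in $E$, so it is above $t$. This is the claim for $i+1$.
\end{proof}

\begin{theorem}\label{thm:omegaiso}
If $E$ is $\omega$-complete, the Gelfand map is an isomorphism.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:archimedean} and Theorem~\ref{thm:gelfand} the map is an
embedding, and we identify $E$ with its image. For $u,v\in E$ we then have
$(u-v)^+=u-\min(u,v)\in E$, and $u+v\in E$ whenever $u+v\leq1$ pointwise.

We claim that if $u_1,u_2,\ldots\in E$ satisfy $\norm{u_j}\leq2^{-j}$, then the
uniformly convergent sum $\sum_ju_j$ lies in $E$. The partial sums $s_j$ lie in $E$;
let $s$ be their supremum in $E$. Fix $m$, and let $t$ be the supremum in $E$ of the
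$2^m$-small elements $s_j-s_m$, for $j\geq m$. Then $\norm t\leq2^{-m}$ by
Lemma~\ref{lem:supsmall}. Also $t\leq1-s_m$, so $s_m+t$ lies in $E$, and it is an
upper bound of all $s_j$. Hence $s_m\leq s\leq s_m+2^{-m}$ pointwise, which proves
the claim.

Let $h\in\EE(X_E,Y_E)$. By Proposition~\ref{prop:dense} there are
$g_1,g_2,\ldots\in E$ with $\norm{g_j-h}\leq2^{-j-1}$. By the claim, $E$ contains
\[ \textstyle p\equiv\sum_j(g_{j+1}-g_j)^+\quad\text{and}\quad q\equiv\sum_j(g_j-g_{j+1})^+. \]
We have $h=g_1+p-q$. As $h\geq0$ and $p\geq0$, it follows that $(q-g_1)^+\leq p$.
Therefore
\[ h=(g_1-q)^++\bigl(p-(q-g_1)^+\bigr) \]
is a sum of two elements of $E$. Since $h\leq1$, it lies in $E$.
\end{proof}

\section{Marked spaces}\label{sec:marked}

It remains to recover $(X,Y)$ from $\EE(X,Y)$, and to decide when $\EE(X,Y)$ is
$\omega$-complete. In this section $(X,Y)$ is a marked space.

\begin{lemma}\label{lem:urysohn}
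For disjoint closed sets $K,L\subseteq X$ there is an $f\in\EE(X,Y)$ that is $1$ on
$K$ and $0$ on $L$.
\end{lemma}
\begin{proof}
Since $Y$ is a Stone space, it has a relatively clopen subset $D$ that contains
$K\cap Y$ and misses $L$. Apply Urysohn's lemma to the disjoint closed sets
$K\cup D$ and $L\cup(Y\setminus D)$.
\end{proof}

\begin{proposition}\label{prop:points}
Let $M=\EE(X,Y)$. Sending $x\in X$ to evaluation at $x$ is a homeomorphism
$X\to X_M$ that takes $Y$ onto $Y_M$.
\end{proposition}
\begin{proof}
The map is continuous, and it is injective by Lemma~\ref{lem:urysohn}. So it is a
homeomorphism onto a closed set $Z\subseteq X_M$. Suppose that
$\varphi\in X_M\setminus Z$. Lemma~\ref{lem:urysohn} for $(X_M,Y_M)$ and
Proposition~\ref{prop:dense} give an $f\in M$ with $\varphi(f)>\frac23$ and
$\hat f<\frac13$ on $Z$. The latter means that $f<\frac13$ on $X$. So $f$ is
$2$-small and $\varphi(f)\leq\frac12$, a contradiction.

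Evaluation at a point of $Y$ is $\{0,1\}$-valued. For $x\notin Y$, Urysohn's lemma
gives an $f\in M$ that vanishes on $Y$ and has $f(x)=\frac12$.
\end{proof}

\begin{proposition}\label{prop:omegaspace}
The effect monoid $\EE(X,Y)$ is $\omega$-complete iff $X$ is basically disconnected
and $Y$ is a P-set. In that case an increasing sequence has the same supremum in
$\EE(X,Y)$ as in $[0,1]_{C(X)}$.
\end{proposition}
\begin{proof}
Suppose that $\EE(X,Y)$ is $\omega$-complete, and let $U=\{h>0\}$ be a cozero set.
By Lemma~\ref{lem:urysohn} there are $f_n\in\EE(X,Y)$ equal to $1$ on
$\{h\geq\frac1n\}$ and to $0$ outside $U$. Taking finite maxima, we may assume that
they increase. Their supremum $f$ is $1$ on $U$, and hence on $\cl U$. For
$x\notin\cl U$, the same lemma gives an upper bound of the $f_n$ that vanishes at
$x$. So $f$ is the indicator function of $\cl U$, and $\cl U$ is open.

If moreover $U\cap Y=\emptyset$, the functions $\min(nh,\frac12)$ form an increasing
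sequence of $2$-small elements of $\EE(X,Y)$. Their supremum is at most $\frac12$ by
Lemma~\ref{lem:supsmall}, so it vanishes on $Y$. It is also at least $\frac12$ on
$\cl U$. Hence $\cl U\cap Y=\emptyset$.

Conversely, let $X$ be basically disconnected and $Y$ a P-set. Then $[0,1]_{C(X)}$
is $\omega$-complete~\cite[3N]{GJ}, so an increasing sequence $(f_n)$ in $\EE(X,Y)$
has a supremum $f$ in $[0,1]_{C(X)}$. It suffices to show that $f\in\EE(X,Y)$. The
sets
\[ \textstyle U\equiv\bigcup_n\{0<f_n<1\}\quad\text{and}\quad W\equiv\bigcup_n\{f_n>0\} \]
are cozero sets, so their closures are open. As $U$ misses $Y$, so does $\cl U$. The
indicator function of $\cl W$ bounds all $f_n$, so $f=0$ outside $\cl W$. Further,
$f=1$ on $W\setminus\cl U$, which is dense in $\cl W\setminus\cl U$. So $f$ is
$\{0,1\}$-valued outside $\cl U$, and in particular on $Y$.
\end{proof}

\section{Main theorems}\label{sec:main}

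\begin{theorem}\label{thm:main-ring}
The functor $R\mapsto[0,1]_R$ is an equivalence from the category of
interval-generated ordered rings, with positive unital ring homomorphisms, to the
category of effect monoids. In particular, every effect monoid is the unit interval
of an ordered ring.
\end{theorem}
\begin{proof}
A morphism $f$ of effect monoids induces the positive unital ring homomorphism
$[a]\mapsto[f(a)]$, so $G$ is a functor in the other direction. The natural maps
$M\to[0,1]_{G(M)}$ and $G([0,1]_R)\to R$ are isomorphisms by
Theorem~\ref{thm:group} and Proposition~\ref{prop:ringunique}.
\end{proof}

\begin{theorem}\label{thm:main-embed}
For a weak effect monoid $E$ the following are equivalent.
\begin{enumerate}
\item $E$ is strongly Archimedean.
\item $E$ embeds into $\EE(X,Y)$ with uniformly dense image, for some marked space
$(X,Y)$.
\item $E$ embeds into a directed-complete effect monoid.
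\end{enumerate}
These conditions imply that $E$ is a commutative effect monoid. They hold whenever
$E$ is a lattice without non-zero infinitesimals.
\end{theorem}
\begin{proof}
Point~1 implies point~2 by Theorem~\ref{thm:gelfand} and
Proposition~\ref{prop:dense}. Given point~2, $E$ embeds into the directed-complete
effect monoid $[0,1]^X$, and it inherits the axioms of a commutative effect monoid
from there. Given point~3, the target of the embedding is strongly Archimedean by
Proposition~\ref{prop:archimedean}. An embedding preserves $\leq_n$ and reflects
$\leq$, so point~1 follows. The last claim is case~1 of
Proposition~\ref{prop:archimedean}.
\end{proof}

\begin{theorem}\label{thm:main-uniform}
A weak effect monoid is uniformly complete iff it is isomorphic to $\EE(X,Y)$ for a
marked space $(X,Y)$. The functor $\EE$ is a dual equivalence between marked spaces
and uniformly complete effect monoids.
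\end{theorem}
\begin{proof}
Both $\EE$ and $E\mapsto(X_E,Y_E)$ are contravariant functors, acting on morphisms by
precomposition. The Gelfand map and the evaluation map are natural. The evaluation
map is an isomorphism by Proposition~\ref{prop:points}. Precomposition with it sends
$\hat f$ back to $f$, so the Gelfand map of $\EE(X,Y)$ is an isomorphism too. Both
claims now follow from Theorem~\ref{thm:gelfand}.
\end{proof}

For $Y=\emptyset$ this is Gelfand duality, and for $Y=X$ it is Stone duality. A
basically disconnected compact Hausdorff space is totally disconnected, so each of
its closed subsets makes it a marked space.

\begin{theorem}\label{thm:main-omega}
A weak effect monoid is $\omega$-complete iff it is isomorphic to
\[ \{f\in C(X,[0,1])~;~f(Y)\subseteq\{0,1\}\} \]
for a basically disconnected compact Hausdorff space $X$ and a closed P-set
$Y\subseteq X$. The pair $(X,Y)$ is unique up to isomorphism. The category of
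$\omega$-complete effect monoids, with all effect monoid morphisms, is dually
equivalent to the category of these marked spaces.
\end{theorem}
\begin{proof}
The first claim combines Theorem~\ref{thm:omegaiso} with
Proposition~\ref{prop:omegaspace}. The others follow by restricting the duality of
Theorem~\ref{thm:main-uniform}.
\end{proof}

By uniqueness and Example~\ref{ex:marked}, an $\omega$-complete effect monoid is the
direct sum of a Boolean algebra and some $[0,1]_{C(Z)}$ iff $Y$ is open. This
explains why the embedding of~\cite{WWW} cannot always be an isomorphism.

The classification can also be stated without topology. As in~\cite{WWW}, an element
is \Define{halvable} when it has the form $b\ovee b$. A \Define{$\sigma$-ideal} of a
Boolean algebra is an ideal closed under countable joins.

\begin{corollary}
The category of $\omega$-complete effect monoids is equivalent to the category of
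pairs $(B,J)$, with $B$ an $\omega$-complete Boolean algebra and $J\subseteq B$ a
$\sigma$-ideal, whose morphisms are the Boolean homomorphisms $h$ with
$h(J)\subseteq J'$. An effect monoid corresponds to its algebra of idempotents
together with the ideal of halvable idempotents. A morphism preserves suprema of
increasing sequences iff the corresponding $h$ preserves countable joins.
\end{corollary}
\begin{proof}
Let $B$ be the algebra of clopens of a Stone space $X$. Closed sets $Y$ correspond to
ideals $J=\{K\in B~;~K\cap Y=\emptyset\}$. A continuous map $g\colon X'\to X$ sends
$Y'$ into $Y$ iff $h=g^{-1}$ sends $J$ into $J'$. The cozero sets of $X$ are the
countable unions of clopens, and a family of clopens has a join iff the closure of its
union is open, in which case that closure is the join. So $X$ is basically
disconnected iff $B$ is $\omega$-complete, and then $Y$ is a P-set iff $J$ is a
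$\sigma$-ideal. The idempotents of $\EE(X,Y)$ are the indicator functions $1_K$ for
$K\in B$, and $1_K$ is halvable iff $K\in J$. The first two claims now follow from
Theorem~\ref{thm:main-omega} and Stone duality.

For increasing clopens $K_n$ with join $K$ we have $\bigvee_n1_{K_n}=1_K$. This gives
one direction of the last claim. For the other, suppose that $h=g^{-1}$ preserves
countable joins, and hence countable meets. Let $(f_n)$ increase with supremum $f$,
and put $f'=\bigvee_n(f_n\circ g)\leq f\circ g$. Fix $\delta>0$, let $K_n$ be the
closure of $\{f-f_n>\delta\}$, and let $K=\bigwedge_nK_n$ in $B$. Then $f-\delta1_K$
bounds all $f_n$ in $[0,1]_{C(X)}$, so $K=\emptyset$ by
Proposition~\ref{prop:omegaspace}. Hence $\bigcap_ng^{-1}(K_n)$ has empty interior. It
contains the open set $\{f\circ g-f'>\delta\}$, which is therefore empty. As $\delta$
was arbitrary, $f'=f\circ g$.
\end{proof}

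The characterisation of $[0,1]$ in~\cite{WWW} now holds under weaker assumptions on
both the order and the product.

\begin{corollary}
Let $E$ be a uniformly complete weak effect monoid in which $a\cdot b=0$ implies $a=0$
or $b=0$. Then $E$ is isomorphic to $\{0\}$, $\{0,1\}$ or $[0,1]$.
\end{corollary}
\begin{proof}
Write $E\cong\EE(X,Y)$. Two distinct points of $X$ would have disjoint open
neighbourhoods, and Lemma~\ref{lem:urysohn} would give a non-zero element vanishing
outside each of them. These two elements have product $0$. So $X$ has at most one
point, which leaves the three listed cases.
\end{proof}

\begin{remark}
None of (W1)--(W3) can be omitted from Theorem~\ref{thm:main-omega}. The effect
algebra $\{0,\frac12,1\}$ is not of the form $\EE(X,Y)$, since the latter is either
Boolean or infinite. With the zero product it satisfies (W2) and (W3), and with the
product $\min(a,b)$ it satisfies (W1) and (W2). The effects on $\mathbb C^2$ with the
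product $\sqrt a\,b\sqrt a$ are $\omega$-complete and satisfy (W1) and (W3), but this
product is not commutative.
\end{remark}

\section{Conclusion and outlook}

The axioms of an effect monoid already force abstract probabilities to be the
elements between $0$ and $1$ of an ordered ring. They are real-valued functions
precisely under the strong Archimedean condition. Completeness then determines which
functions occur, and $\omega$-completeness leaves only the choice of an
$\omega$-complete Boolean algebra and a $\sigma$-ideal in it.

Two questions remain. First, we do not know whether the effect algebra underlying a
weak effect monoid always carries some effect monoid product. By
Theorem~\ref{thm:main-embed}, a counterexample cannot be strongly Archimedean. Second,
Theorem~\ref{thm:main-ring} provides a ring of scalars for every effectus. It would be
useful to know under which conditions the predicates of an effectus form intervals in
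ordered modules over this ring.

\begin{thebibliography}{99}

\bibitem{WWW} A.~Westerbaan, B.~Westerbaan and J.~van de Wetering, ``A
characterisation of ordered abstract probabilities,'' in \emph{Proc.\ LICS}, 2020.
arXiv:1912.10040.

\bibitem{FB} D.~J. Foulis and M.~K. Bennett, ``Effect algebras and unsharp quantum
logics,'' \emph{Found.\ Phys.}, vol.~24, 1994.

\bibitem{CJWW} K.~Cho, B.~Jacobs, B.~Westerbaan and A.~Westerbaan, ``An introduction
to effectus theory,'' 2015. arXiv:1512.05813.

\bibitem{Cho} K.~Cho, ``Effectuses in categorical quantum foundations,'' Ph.D.\ thesis,
Radboud Universiteit Nijmegen, 2019. arXiv:1910.12198.

\bibitem{SEA} A.~Westerbaan, B.~Westerbaan and J.~van de Wetering, ``The three types
of normal sequential effect algebras,'' \emph{Quantum}, vol.~4, 2020.

\bibitem{Recon} B.~Westerbaan and J.~van de Wetering, ``A computer scientist's
reconstruction of quantum theory,'' 2021. arXiv:2109.10707.

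\bibitem{Wet} J.~van de Wetering, ``A categorical construction of the real unit
interval,'' 2021. arXiv:2106.10094.

\bibitem{Rav} K.~Ravindran, ``On a structure theory of effect algebras,'' Ph.D.\
thesis, Kansas State University, 1996.

\bibitem{Dvu} A.~Dvure\v{c}enskij, ``Product effect algebras,'' \emph{Internat.\ J.\
Theoret.\ Phys.}, vol.~41, 2002.

\bibitem{DD} A.~Di Nola and A.~Dvure\v{c}enskij, ``Product MV-algebras,''
\emph{Multiple-Valued Logic}, vol.~6, 2001.

\bibitem{Bar} J.~Barrett, ``Information processing in generalized probabilistic
theories,'' \emph{Phys.\ Rev.\ A}, vol.~75, 032304, 2007.

\bibitem{Kad} R.~V. Kadison, ``A representation theory for commutative topological
algebra,'' \emph{Mem.\ Amer.\ Math.\ Soc.}, no.~7, 1951.

\bibitem{Kri} J.-L. Krivine, ``Anneaux pr\'eordonn\'es,'' \emph{J.\ Analyse Math.},
vol.~12, 1964.

\bibitem{Jew} R.~I. Jewett, ``A variation on the Stone--Weierstrass theorem,''
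\emph{Proc.\ Amer.\ Math.\ Soc.}, vol.~14, 1963.

\bibitem{GH} K.~R. Goodearl and D.~E. Handelman, ``Metric completions of partially
ordered abelian groups,'' \emph{Indiana Univ.\ Math.\ J.}, vol.~29, 1980.

\bibitem{GHL} K.~R. Goodearl, D.~E. Handelman and J.~W. Lawrence, ``Affine
representations of Grothendieck groups and applications to Rickart C$^*$-algebras and
$\aleph_0$-continuous regular rings,'' \emph{Mem.\ Amer.\ Math.\ Soc.}, no.~234, 1980.

\bibitem{AMS} M.~Abbadini, V.~Marra and L.~Spada, ``Stone-Gelfand duality for
metrically complete lattice-ordered groups,'' 2022. arXiv:2210.15341.

\bibitem{Goo} K.~R. Goodearl, \emph{Partially Ordered Abelian Groups with
Interpolation}. Amer.\ Math.\ Soc., 1986.

\bibitem{Fer} Le Baron O. Ferguson, \emph{Approximation by Polynomials with Integral
Coefficients}. Amer.\ Math.\ Soc., 1980.

\bibitem{PR} V.~Powers and B.~Reznick, ``Polynomials that are positive on an
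interval,'' \emph{Trans.\ Amer.\ Math.\ Soc.}, vol.~352, 2000.

\bibitem{GJ} L.~Gillman and M.~Jerison, \emph{Rings of Continuous Functions}. Van
Nostrand, 1960.

\end{thebibliography}
\end{document}
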